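\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\km}{\mathcal{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}
\title{Hodge numbers of moduli spaces of sheaves on K3 surfaces:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Moduli spaces of stable sheaves on a K3 surface are symplectic \cite{Mu}, as
are the Hilbert schemes of points. G\"ottsche and Huybrechts \cite{GH} showed
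that in rank two these two kinds of manifolds have the same Hodge numbers. This
note gives a short proof of their result in the following form.

\medskip
{\bf Theorem:} {\it Let $L$ be a primitive line bundle on a projective K3
surface $X$, and let $c_2$ be an integer with $l:=2c_2-\frac{L^2}{2}-3\geq1$.
For a generic polarization $H$, the moduli space $\overline M_H(L,c_2)$ of
semi-stable torsion-free sheaves of rank two satisfies
$$h^{p,q}(\overline M_H(L,c_2))=h^{p,q}(\Hilb^l(X))
\quad\mbox{for all }p,q.$$
If $H$ lies on no wall, the two manifolds are deformation equivalent.}

\medskip
We call $H$ generic if all $H$-semi-stable sheaves with the given invariants
are stable. This always holds off the walls, and it may also hold on a wall.
Only the last step of the proof is concerned with that borderline case. The
theorem of \cite{GH} is the equality of Hodge numbers when $L$ is big and nef
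and the dimension $2l$ exceeds $8$.

The idea is to keep $l$ fixed and to let both the rank and the degree vary.
Write $\km(r,a)$ for the deformation class of the moduli space with Mukai
vector $(r,L,a)$ on a general polarized K3 surface $(X,L)$ of degree
$2l-2+2ra$. In section 1 we see that dualizing the evaluation map exchanges $r$
and $a$ if $r,a\geq1$ and $r+a\geq l$. In section 2 we see that $\km(r,a)$ does
not depend on $a$, by twisting with a line bundle on a K3 surface which has no
walls at all. Hence
$$\km(2,a)=\km(2,l)=\km(l,2)=\km(l,1)=\km(1,l),$$
and the last class is that of the Hilbert scheme.

The statement about deformations is also known. It goes back to Huybrechts
\cite{H1} and holds for far more general Mukai vectors. The proof in \cite{GH}
uses framed modules, a Brill--Noether stratification, the non-separated space
of simple sheaves and an induction to establish irreducibility. Later proofs
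use birational maps together with Huybrechts' theorem on birational symplectic
manifolds \cite{O1,H2,Y1}, Fourier--Mukai equivalences \cite{Y2,Y3}, such
equivalences together with irreducibility and existence theorems \cite{PR}, or
Bridgeland stability \cite{Bo}. None of these tools is needed below.

Several ideas are borrowed. Alternating deformations, twists and a change of
rank is the strategy of \cite{GH} and, in arbitrary rank, of O'Grady and
Yoshioka. The isomorphism of section 1 is the simplest case of Markman's
Brill--Noether duality \cite{Ma}, whose birational form is due to Tyurin
\cite{T} (see also \cite{Y2}). We prove it directly, and the required vanishing
of $H^1$ comes out of the construction. The lattice estimate in 2.1.2 is
O'Grady's \cite[\S4]{O2}, who used it to remove walls in his work on modular
sheaves. The borderline case follows G\"ottsche's wall-crossing argument
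\cite{G}. What seems to be new is the use of surfaces without walls to compare
different degrees. In \cite{GH,O1,Y1} this comparison is made on an elliptic
surface on which $L$ has fibre degree one, and there the walls have to be
crossed or avoided. We take the fibre degree large instead.

\medskip
{\bf Notations:} All K3 surfaces are complex and projective. The integer
$l\geq1$ is fixed throughout.\\
$v(E)=(r,c_1,a)$ is the Mukai vector of a sheaf $E$, where $r$ is the rank and
$a=\chi(E)-r$. Its square is $v(E)^2=c_1^2-2ra=-\chi(E,E)$.\\
$E^*$ is the dual sheaf, and $E^\vee=R\mathcal{H}om(E,\ko_X)$ is the derived
dual.\\
$M_H(r,L,a)$ is the projective moduli space of Gieseker $H$-semi-stable
torsion-free sheaves with Mukai vector $(r,L,a)$. Here we always assume that
$r\geq1$, that $L$ is primitive and that
$$L^2=2l-2+2ra.$$
Thus $\overline M_H(L,c_2)=M_H(2,L,2+\frac{L^2}{2}-c_2)$, and
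$Z\mapsto I_Z\otimes L$ identifies $\Hilb^l(X)$ with
$M_H(1,L,\frac{L^2}{2}+1-l)$.

If $E$ is stable, Serre duality gives $v(E)^2=\dim\Ext^1(E,E)-2\geq-2$, and the
moduli space is smooth at $[E]$ by \cite{Mu}.

\section{A special case}

In this section $\Pic(X)=\IZ\cdot L$ with $L$ ample. We write $\deg G=k$ if
$c_1(G)=kL$.

\subsection{Stability and global sections}

For a torsion-free sheaf of degree one, rank and degree are coprime. Such a
sheaf is therefore semi-stable if and only if it is $\mu$-stable. This holds if
and only if all its non-zero torsion-free quotients have positive degree, or
equivalently, all its subsheaves of positive degree have full rank. Positivity
of the degree will come from the following remark.

\begin{lemma}\label{gen}
Let $G$ be a torsion-free sheaf of rank $s>0$ which is generically generated by
its global sections. Then $\deg G>0$ or $G\cong\ko_X^{\oplus s}$.
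\end{lemma}
{\it Proof:} Choose an injection $\ko_X^{\oplus s}\to G$. Its cokernel $T$ is a
torsion sheaf with $\deg T=\deg G$. If this degree is not positive, then $T$
has finite length and $\Ext^1(T,\ko_X)=H^1(T)^*=0$. So $T$ is a direct summand
of $G$, and hence zero.\qed

\subsection{Exchanging $r$ and $a$}

\begin{proposition}\label{swap}
If $r,a\geq1$ and $r+a\geq l$, then $M_L(r,L,a)\cong M_L(a,L,r)$.
\end{proposition}
{\it Proof:} Let $[E]\in M_L(r,L,a)$, $V:=H^0(E)$ and $h:=h^1(E)$. Stability
gives $H^2(E)=\Hom(E,\ko_X)^*=0$, so $\dim V=r+a+h$. Consider the evaluation
complex and its dual,
$$C(E):=[V\otimes\ko_X\lra E]\quad\mbox{(in degrees $0,1$)},\qquad
F:=C(E)^\vee.$$
We show that $E\mapsto F$ is the required isomorphism.

{\it 1st step: $F$ is a torsion-free sheaf.} The image of the evaluation map
has more than $r$ independent sections, so it is not a trivial bundle. By
\ref{gen} its degree is positive. As $E$ is stable, the image has rank $r$ and
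degree one. Thus the evaluation map is surjective outside a finite set.

Choose a surjection $Q\to E$ from a vector bundle and put
$P:=(V\otimes\ko_X)\times_EQ$. This is the kernel of a surjection from a vector
bundle onto the torsion-free sheaf $E$, so it is locally free. The complex
$C(E)$ is quasi-isomorphic to $[P\to Q]$, and $P\to Q$ is surjective outside a
finite set. Hence $F$ is the sheaf given by
\begin{equation}\label{res}
0\lra Q^*\lra P^*\lra F\lra0.
\end{equation}
It is locally free outside a finite set, and by (\ref{res}) it has depth at
least one at every closed point. So it is torsion-free.

{\it 2nd step: $[F]\in M_L(a,L,r)$.} By construction there is an exact triangle
\begin{equation}\label{tri}
E^\vee\lra V^*\otimes\ko_X\lra F\lra E^\vee[1].
\end{equation}
It gives
$$v(F)=(r+a+h)(1,0,1)-(r,-L,a)=(a+h,L,r+h).$$
It also shows that the cokernel of $V^*\otimes\ko_X\to F$ is
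$\mathcal{E}xt^1(E,\ko_X)$, which has finite length. So all quotients of $F$
are generically generated by global sections. No non-zero quotient is a trivial
bundle, because
$$\Hom(F,\ko_X)=\mathbb{H}^0(C(E))=\ker(V\to H^0(E))=0.$$
By \ref{gen} all non-zero torsion-free quotients of $F$ have positive degree,
i.e.\ $F$ is stable. Therefore
$$-2\leq v(F)^2=2l-2-2h(r+a+h).$$
Since $r+a\geq l$, this forces $h=0$.

{\it 3rd step: $E\mapsto F$ is an isomorphism.} We now know that
$\mathbb{H}^i(E^\vee)=H^{2-i}(E)^*$ vanishes for $i=0,1$. So (\ref{tri})
identifies $V^*$ with $H^0(F)$, and its middle arrow with the evaluation map of
$F$. Thus $C(F)\cong E^\vee$ and $C(F)^\vee\cong E$. The hypotheses are
symmetric in $r$ and $a$, so we obtain mutually inverse bijections between the
two smooth moduli spaces.

These bijections are morphisms. Indeed, as $H^1(E)=H^2(E)=0$, the spaces $V$
form a vector bundle compatible with base change when $E$ moves in a flat
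family. Locally on the base, the first step then yields a map of vector bundles
$Q^*\to P^*$ which is injective on each fibre. Its cokernel is a flat family of
the sheaves $F$.\qed

\section{The general case}

We now let the surface vary, in order to reach the range where \ref{swap}
applies.

\subsection{Families of K3 surfaces}

We need two statements about K3 surfaces. The first is the irreducibility of
the moduli space of polarized K3 surfaces, in its Hilbert scheme form
(\cite[Ch.\ 5 and 6]{H3}, \cite[6.2]{HL}).

\medskip
{\bf 2.1.1} {\it For each $d\geq1$ there is a smooth projective family
$(X_s,L_s)_{s\in S}$ of primitively polarized K3 surfaces of degree $2d$, over
a smooth irreducible variety $S$, in which every such surface occurs. For very
general $s$ one has $\Pic(X_s)=\IZ\cdot L_s$.}

\medskip
{\bf 2.1.2} {\it Let $d,k\geq1$ and $m>k(d+1)$ be integers. There is a K3
surface $Y$ with $\Pic(Y)=\IZ\cdot L\oplus\IZ\cdot D$ and intersection matrix
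$$\begin{pmatrix}2d&m\\ m&0\end{pmatrix}$$
such that:

$\cdot$ no class $\xi\in\Pic(Y)$ satisfies $-2k\leq\xi^2<0$;

$\cdot$ $L+rD$ is ample for all $r\geq0$.}

\medskip
{\it Proof:} Every even lattice of signature $(1,1)$ is the Picard lattice of a
projective K3 surface \cite[Cor.\ 2.9]{Mo}. Let $\xi=xL+yD$ have negative
square. Up to sign we have $x\geq1$, and then $\xi^2=-2xu$ with
$u:=-(dx+my)\geq1$. Since $dx+u$ is a positive multiple of $m$,
$$k(d+1)<m\leq dx+u\leq(d+1)xu.$$
Hence $\xi^2<-2k$. In particular $Y$ has no $(-2)$-curves, so its ample cone is
the whole positive cone \cite[Ch.\ 8]{H3}. After replacing $(L,D)$ by $(-L,-D)$
if necessary, this cone contains $L$. It then contains $L+rD$, which has
positive square and positive intersection with $L$.\qed

\subsection{Families of moduli spaces}

We use two standard facts about moduli of sheaves.

{\it Relative moduli spaces} (\cite[Thm.\ 4.3.7]{HL}, \cite[Thm.\ 1.17]{Mu}).
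For a family as in 2.1.1, the spaces $M_{L_s}(r,L_s,a)$ are the fibres of a
projective morphism to $S$. The stable sheaves form an open subset on which
this morphism is smooth. (The trace identifies the obstruction to deforming a
stable sheaf with the obstruction to deforming its determinant.)

{\it Walls} (\cite[4.C]{HL}). A wall for rank $r$ is a hyperplane $\xi^\perp$
in the real ample cone, where $\xi\in\Pic(X)$ and
$$-\tfrac12r^2(l-1+r^2)\leq\xi^2<0.$$
The walls are locally finite, and the components of their complement are called
chambers. If $H$ lies in a chamber, all sheaves in $M_H(r,L,a)$ are
$\mu$-stable, and the moduli space depends only on the chamber.

\begin{lemma}\label{type}
Fix $r\geq1$ and $a\in\IZ$ with $2d:=2l-2+2ra>0$. Consider the primitively
polarized K3 surfaces $(X,L)$ of degree $2d$ for which all sheaves in
$M_L(r,L,a)$ are stable. For all of them the spaces $M_L(r,L,a)$ are
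deformation equivalent.
\end{lemma}
{\it Proof:} The strictly semi-stable locus is closed in the relative moduli
space, so it has closed image in $S$. The complement of this image is connected
because $S$ is irreducible. Over it the relative moduli space is smooth and
projective.\qed

We denote this deformation class by $\km(r,a)$; for the moment it might be that
of the empty manifold. The lemma applies whenever $L$ lies on no wall, in
particular if $\Pic(X)=\IZ\cdot L$.

\begin{proposition}\label{indep}
The class $\km(r,a)$ does not depend on $a$.
\end{proposition}
{\it Proof:} Put $2d=2l-2+2ra$. For every sufficiently large $m$, the surface
$Y$ of 2.1.2 has no walls for rank $r$. So the primitive ample classes $L$ and
$L':=L+rD$ lie in the same chamber. Tensoring with $\ko_Y(D)$ preserves
$\mu$-stability and gives
$$M_L(r,L,a)=M_{L'}(r,L,a)\cong M_{L'}(r,L',a+m).$$
Thus $\km(r,a)=\km(r,b)$ for all $b\gg0$. Given two values of $a$, we can use
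the same $b$ for both.\qed

{\bf Proof of the theorem:}
{\it i) $H$ lies on no wall.} For $N\gg0$ the class $L+2NH$ lies in the chamber
of $H$. Write it as $jL'$ with $j>0$ and $L'$ primitive. Since $L$ is
primitive, $j$ is odd. Hence $L'=L+2D$ for some $D\in\Pic(X)$, and tensoring
with $\ko_X(D)$ gives
$$\overline M_H(L,c_2)=\overline M_{L'}(L,c_2)\cong M_{L'}(2,L',a)$$
for some $a$. On the other hand, $\Hilb^l(X)\cong M_{L'}(1,L',b)$ for some $b$.
Applying \ref{indep} and \ref{swap} in turn, we get
$$\km(2,a)=\km(2,l)=\km(l,2)=\km(l,1)=\km(1,l)=\km(1,b).$$
So the two manifolds are joined by a chain of smooth projective families. In
particular they have the same Hodge numbers.

\medskip
{\it ii) $H$ is generic, but lies on a wall.} Choose a polarization $H'$ such
that the segment $(H,H']$ meets no wall. By {\it i)} it suffices to show that
$\overline M_H(L,c_2)$ and $\overline M_{H'}(L,c_2)$ have the same virtual
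Hodge polynomial $e$. Recall that $e$ equals $\sum(-1)^{p+q}h^{p,q}x^py^q$ for
smooth projective varieties. It is additive over locally closed decompositions,
multiplicative in Zariski locally trivial bundles and invariant under bijective
morphisms \cite{DK}.

Let $v$ be the Mukai vector of our sheaves. By a {\it pair} we mean two
torsion-free sheaves $F_1,F_2$ of rank one with $v(F_1)+v(F_2)=v$. The class
$\xi:=c_1(F_1)-c_1(F_2)$ is non-zero because $L$ is primitive, and
$$2l+6=4c_2-L^2=-\xi^2+4c_2(F_1)+4c_2(F_2),\qquad c_2(F_i)\geq0.$$
By the Hodge index theorem this has two consequences. First, $\xi$ defines a
wall if it is orthogonal to an ample class, so it has no zero on $(H,H']$.
Second, only finitely many Chern classes occur among the pairs with $\xi.H=0$.

For rational $t\geq0$ consider the polynomial in $n$
\begin{align*}
\delta_t&:=\chi(F_1(nH+tH'))-\chi(F_2(nH+tH'))\\
&\phantom{:}=n\,\xi.H+t\,\xi.H'+\chi(F_1)-\chi(F_2),
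\end{align*}
whose sign we take for $n\gg0$. A torsion-free sheaf $E$ with $v(E)=v$ is
called $t$-stable (resp.\ $t$-semi-stable) if $\delta_t<0$ (resp.\ $\leq0$) for
all pairs which fit into an exact sequence $0\to F_1\to E\to F_2\to0$. This is
Gieseker stability twisted by the $\mathbb{Q}$-divisor $tH'$, and the
$t$-semi-stable sheaves have a projective coarse moduli space $M_t$ \cite{MW}.
We have $M_0=\overline M_H(L,c_2)$. For $t\gg0$ each $\delta_t$ has the sign of
$\xi.H'$, so $M_t=\overline M_{H'}(L,c_2)$. The space $M_t$ changes only at the
finitely many values of $t$ where some $\delta_t$ is the zero polynomial. The
value $0$ is not among them, since $F_1\oplus F_2$ would then be strictly
$H$-semi-stable.

Let $t$ be such a value and take $t_-<t<t_+$ close to it. The $t$-stable
sheaves form an open subset $U$ of both $M_{t_-}$ and $M_{t_+}$. The pairs with
$\delta_t=0$ and $\xi.H'>0$ are parametrized by a finite disjoint union $B$ of
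products of Hilbert schemes. A sheaf in $M_{t_-}\setminus U$ is a non-split
extension
$$0\lra F_1\lra E\lra F_2\lra0,\qquad(F_1,F_2)\in B.$$
Conversely, in such an extension every saturated rank one subsheaf other than
$F_1$ maps isomorphically onto a proper subsheaf of $F_2$. It therefore
satisfies the strict inequality at $t$, and hence at $t_-$. So $E$ lies in
$M_{t_-}\setminus U$, and it determines the pair and the extension class up to
a scalar. The same holds for $M_{t_+}\setminus U$ with $F_1$ and $F_2$
interchanged.

Since $\xi\neq0$ and $\xi.H=0$, we have $\Hom(F_1,F_2)=\Hom(F_2,F_1)=0$. By
Serre duality and base change, the spaces $\Ext^1(F_2,F_1)$ and
$\Ext^1(F_1,F_2)$ form vector bundles of equal rank on each component of $B$.
The universal extensions \cite{La} give bijective morphisms from their
projectivizations to $M_{t_-}\setminus U$ and $M_{t_+}\setminus U$,
respectively. Hence $e(M_{t_-})=e(M_{t_+})$.\qed

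The proof assumed neither the existence of stable sheaves of higher rank nor
the irreducibility of their moduli spaces. In rank two both now follow from
$h^{0,0}=1$.

\begin{corollary}
Under the hypotheses of the theorem, $\overline M_H(L,c_2)$ is non-empty and
irreducible, and its Hodge numbers depend only on its dimension.\qed
\end{corollary}

\end{document}
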